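\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem*{rem}{Remark}

\title{Every multigraph with Ore-degree at most seven is strongly $14$-edge-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong edge-coloring of a graph is a partition of its edges into induced matchings, and the Ore-degree of a graph is the maximum of $d(x)+d(y)$ over its edges $xy$. In 2020, Chen, Huang, Yu, and Zhou proved that every graph with Ore-degree at most seven has a strong edge-coloring with $15$ colors, and conjectured that $13$ colors suffice. Their conjecture has since been verified for planar graphs and for graphs of small maximum average degree.

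In this paper, we lower the general bound to $14$, and we allow parallel edges. This is one color more than the conjectured value.
\end{abstract}

\section{Introduction}

All multigraphs here are finite and loopless. Two distinct edges \emph{see} each other if they share an end or are joined by a third edge. A \emph{strong edge-coloring} gives different colors to any two edges that see each other, and the \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colors in such a coloring of $G$. The notion is due to Fouquet and Jolivet~\cite{FJ}.

Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{E} conjectured that, among graphs of maximum degree $\Delta$, the strong chromatic index is maximized by a blow-up of the $5$-cycle. Andersen~\cite{A} and Hor\'ak, He, and Trotter~\cite{HHT} proved this for $\Delta=3$, and recent preprints prove it for $\Delta=4$~\cite{P4} and for $\Delta\ge1275$~\cite{PL}.

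The \emph{Ore-degree} (or \emph{edge weight}) of $G$ is $\theta(G)=\max\{d(x)+d(y):xy\in E(G)\}$. Chen, Huang, Yu, and Zhou~\cite{CHYZ} proposed that blow-ups of the $5$-cycle remain extremal when only the Ore-degree is bounded. This holds for $\theta\le5$ by Wu and Lin~\cite{WL}, and for $\theta=6$ by~\cite{NN,CHYZ}. For $\theta=8$ and $\theta=9$, the bounds $21$ and $28$ were obtained in~\cite{CCZZ} and~\cite{HKX}, while the predicted values are $20$ and $24$. The first open case is the following.

\begin{conjecture}[Chen, Huang, Yu, and Zhou~\cite{CHYZ}]\label{conj}
Every graph $G$ with $\theta(G)\le7$ satisfies $\chi'_s(G)\le13$.
\end{conjecture}

The same authors proved $\chi'_s(G)\le15$, and to our knowledge this is still the best general bound. Later work has assumed additional structure. Nelson and Yu~\cite{NY} proved Conjecture~\ref{conj} for planar graphs, and Wang~\cite{W} proved it for graphs with maximum average degree less than $34/11$. We improve the general bound.

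\begin{thm}\label{main}
Every multigraph $G$ with $\theta(G)\le7$ satisfies $\chi'_s(G)\le14$.
\end{thm}

Theorem~\ref{main} does not settle Conjecture~\ref{conj}, but it is within one color of best possible. Indeed, replace the vertices of a $5$-cycle by independent sets of sizes $2,2,2,1,1$, in this order, and join consecutive sets completely. The resulting graph has Ore-degree $7$ and has $13$ edges, any two of which see each other.

\begin{rem}
We split the edges into seven sets, each of which needs only two colors. Extremal partitions of this kind go back to Lov\'asz~\cite{L}. Passing an odd cycle from one part to another is a technique of Catlin~\cite{C} and Kostochka~\cite{K}, developed further by Rabern~\cite{R}. Local bounds closely related to our Lemma~\ref{partition}, also obtained by pairing colors and finding cliques along an odd cycle, appear in the preprint~\cite{PR}. We prove the version that we need in full.
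\end{rem}

In Section~\ref{sec:lemmas} we put weights on a minimal uncolorable set of edges and bound the weight of any set of edges that pairwise see each other. In Section~\ref{sec:final} we show that this bound produces a coloring, which proves Theorem~\ref{main}. Section~\ref{sec:further} contains some open questions.

\section{Main lemmas}\label{sec:lemmas}

Suppose that $G$ is a counterexample to Theorem~\ref{main}. Let $E^*$ be a minimal set of edges that cannot be colored with $14$ colors so that edges seeing each other in $G$ get different colors. Let $X$ be the graph on $E^*$ in which two edges are adjacent if they see each other in $G$. By minimality, $X$ has minimum degree at least $14$. For $e\in E^*$, put
\[
\delta(e)=17-d_X(e).
\]

A vertex of $G$ is \emph{small} if its degree is at most $3$, and \emph{big} otherwise. No two big vertices are adjacent. An edge is \emph{light} if both of its ends are small, and \emph{heavy} otherwise. For an edge $e$, let
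\begin{itemize}
\item $c(e)$ be the number of $4$-cycles through $e$;
\item $\ell(e)$ be the number of light edges with an end in $e$, counting $e$ itself if it is light;
\item $n(e)$ be the number of edges outside $E^*$ that $e$ sees.
\end{itemize}

\begin{lemma}\label{basic}
Let $e\in E^*$. Then the ends of $e$ have degrees $3,3$ or $3,4$, and neither end lies on a triangle or on a pair of parallel edges. Moreover,
\begin{equation}\label{eq:delta}
c(e)+\ell(e)+n(e)\le\delta(e)\le3.
\end{equation}
\end{lemma}

\begin{proof}
For any edge $e=xy$ of $G$, let $O(e)=(N(x)\cup N(y))\setminus\{x,y\}$. The edges seen by $e$ are those parallel to $e$ and those with an end in $O(e)$. Every neighbor of $x$ has degree at most $7-d(x)$. So if $e$ has no parallel edge, it sees at most
\[
(d(x)-1)(7-d(x))+(d(y)-1)(7-d(y))
\]
edges. This bound equals $17$, $16$, $14$ for the degree pairs $(3,4)$, $(3,3)$, $(2,4)$, and is at most $13$ for all other pairs. Each edge parallel to $e$ lowers the bound by at least $6$, so no edge of $E^*$ has a parallel edge. A $(2,4)$-edge that attains the bound sees a $(2,5)$-edge, which is not in $E^*$. Thus $E^*$ contains only $(3,3)$-edges and $(3,4)$-edges.

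If such an edge lies on a triangle, then it sees at most $17-4$ edges. Hence no edge of a triangle is in $E^*$. Now let $e\in E^*$. If an end of $e$ lies on a triangle, then $e$ sees three edges outside $E^*$, one of which was counted twice, so $d_X(e)\le13$. If an end of $e$ lies on two parallel edges, then $d_X(e)\le17-3-2$. Both are impossible.

Finally, the degrees in $O(e)$ sum to at most $17-\ell(e)$, and each $4$-cycle through $e$ gives an edge that is counted twice in this sum. This proves~\eqref{eq:delta}.
\end{proof}

Define the \emph{weight} of $e\in E^*$ by $w(e)=420/(4+\delta(e))$. Thus
\[
w(e)=105,\ 84,\ 70,\ 60\qquad\text{for}\qquad\delta(e)=0,\ 1,\ 2,\ 3.
\]
The weight of a set of edges is the sum of their weights. Our aim is to show that every clique of $X$ has weight at most $784$. We use Lemma~\ref{basic} throughout, usually without comment. In particular, every upper bound on the weight of an edge comes from counting $4$-cycles and light edges in~\eqref{eq:delta}. Adjacency and neighborhoods in this section refer to $G$.

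\begin{lemma}\label{heavy}
If $K$ is a clique of $X$ with no light edge, then $w(K)\le700$.
\end{lemma}

\begin{proof}
Let $A$ be the set of small ends of the edges of $K$, and let $m=|A|$. For $a\in A$, let $Y(a)=\{y:ay\in K\}$, let $h(a)$ be the weight of the edges of $K$ at $a$, and let $\lambda(a)$ be the number of small neighbors of $a$. Say that $a'\in A\setminus\{a\}$ \emph{dominates} $a$ if $Y(a)\subseteq N(a')$. Let $i(a)$ be the number of vertices that dominate $a$. Then $i(a)\le3$, and
\begin{equation}\label{eq:dom}
\delta(ay)\ge(|Y(a)|-1)\,i(a)+\lambda(a)\qquad\text{for all }y\in Y(a).
\end{equation}

\emph{Of any two nonadjacent vertices $a,a'\in A$, one dominates the other.} Otherwise there are $y\in Y(a)\setminus N(a')$ and $y'\in Y(a')\setminus N(a)$. Since $y$ and $y'$ are big, $ay$ does not see $a'y'$.

Let $D$ be the number of pairs in $A$ that dominate each other. By the previous paragraph, $\sum_a(i(a)+\lambda(a)/2)\ge\binom m2+D$. Put
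\[
s(a)=35\bigl(6-i(a)-\lambda(a)/2\bigr)-h(a).
\]
Summing over $A$ gives
\begin{equation}\label{eq:score}
w(K)\le\tfrac{35}{2}\,m(13-m)-35D-\sum_{a\in A}s(a).
\end{equation}
The first term is at most $630$ if $m\le4$, equals $735$ if $m\in\{6,7\}$, and is at most $700$ otherwise. From~\eqref{eq:dom} we read off two facts.
\begin{enumerate}
\item[(i)] If $|Y(a)|=1$, then $s(a)\ge35(3-i(a))\ge0$. If also $\lambda(a)\le1$ and the edge of $K$ at $a$ lies on a $4$-cycle, then $s(a)\ge35/2$.
\item[(ii)] If $|Y(a)|=2$, then $s(a)\ge0$ when $i(a)\le2$, and $s(a)\ge-15$ when $i(a)=3$.
\end{enumerate}

\textbf{Case 1:} $|Y(a)|\le2$ for all $a\in A$.

\textbf{Case 1.1:} Some $a_0$ has $Y(a_0)=\{p,q\}$ and $i(a_0)=3$. Then $N(p)=N(q)=\{a_0,a_1,a_2,a_3\}\subseteq A$. If $m=4$, then $w(K)\le630+60$. So assume $m\ge5$. Since $a_0p$ already lies on three $4$-cycles, the third neighbor $z$ of $a_0$ is big and is adjacent to none of $a_1,a_2,a_3$. Every $a\in A\setminus N(p)$ is dominated by $a_0$, and so has $Y(a)=\{z\}$.

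Fix such an $a$, and let $j\in\{1,2,3\}$. If $a_jp$ or $a_jq$ were in $K$, then~\eqref{eq:delta} would give $\lambda(a_j)=0$, and this edge would not see $az$. Hence $Y(a_j)$ consists of the third neighbor of $a_j$. Of any two of $a_1,a_2,a_3$, one dominates the other, so these third neighbors coincide. Thus $D\ge3$ and $w(K)\le735-105+15$.

\textbf{Case 1.2:} There is no such $a_0$. Then $s(a)\ge0$ for all $a$. By~\eqref{eq:score} and (i), we may assume that $m\in\{6,7\}$, that $D=0$, and that $i(a)=3$ whenever $|Y(a)|=1$. Since $D=0$, the sets $Y(a)$ are distinct. If they all have size one, then each vertex dominates at most two others, which contradicts $\sum_a i(a)=3m$. So let $Y(a_0)=\{p,q\}$ and $N(a_0)=\{p,q,z\}$.

A vertex $a_1$ that dominates $a_0$ is not dominated by $a_0$. Hence $N(a_1)=\{p,q,z_1\}$ with $z_1\in Y(a_1)$ and $z_1\ne z$. Two such vertices would have the same third neighbor and would dominate each other, so there is at most one.

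Therefore at least four vertices of $A\setminus\{a_0\}$ do not dominate $a_0$. Each of them is $z$ or has $Y$-set
\[
\{p\},\quad\{p,z\},\quad\{q\},\quad\{q,z\},\quad\text{or}\quad\{z\}.
\]
If $z$ is small, only three of these options remain. So $z$ is big and at least four of the five sets occur. By symmetry, $\{p\}$ and $\{p,z\}$ both occur. None of these vertices is adjacent to both $p$ and $q$, so those whose $Y$-set contains $p$ are adjacent to those whose $Y$-set contains $q$. The latter thus have two small neighbors, and $\{q,z\}$ cannot occur. It follows that $m=6$ and that a vertex $a_1$ as above exists. The vertex with $Y$-set $\{p,z\}$ is adjacent only to $p$, $z$, and the vertex with $Y$-set $\{q\}$. So it is not adjacent to $a_1$, and neither of the two dominates the other. This is a contradiction.

\textbf{Case 2:} Some $a_0$ has $|Y(a_0)|=3$. For $a\in A\setminus\{a_0\}$, put $S(a)=N(a)\cap N(a_0)$. One of $a,a_0$ dominates the other, and in either case $Y(a)\subseteq S(a)$. Hence $a$ and $a'$ are adjacent whenever $S(a)\cap S(a')=\emptyset$. Call $a$ a \emph{single}, \emph{double}, or \emph{triple} according to $|S(a)|$, and let $k$ be the number of doubles and triples. Two doubles are never adjacent. So if they have different sets $S$, one of them has $|Y|=1$.

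We first bound the sum $h_1$ of $h(a)$ over the singles. Singles attached to different neighbors of $a_0$ are adjacent, so at most two neighbors of $a_0$ carry singles. If two do, then by~\eqref{eq:delta} they carry either one single each, giving $h_1\le168$, or one and two singles, giving $h_1\le210$. If two singles share a neighbor $b$ of $a_0$, then every double is adjacent to $b$, because it cannot be adjacent to both singles. In that event $b$ carries at most $3-k$ singles. Consequently $h_1\le315$ if $k=0$, $h_1\le210$ if $k=1$, and $h_1\le168$ if $k=2$.

\textbf{Case 2.1:} $k\le2$. Two triples would violate~\eqref{eq:delta}. The remaining possibilities give the following upper bounds.
\begin{center}
\begin{tabular}{l|ccc|c}
doubles and triples & $h(a_0)$ & their total $h$ & $h_1$ & $w(K)$\\\hline
none & 315 & 0 & 315 & 630\\
one double & 273 & 168 & 210 & 651\\
one triple & 210 & 210 & 210 & 630\\
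two doubles with the same $S$ & 245 & 280 & 168 & 693\\
two doubles with different $S$ & 238 & 252 & 168 & 658\\
one double and one triple & 190 & 330 & 168 & 688
\end{tabular}
\end{center}

\textbf{Case 2.2:} $k\ge3$. There is no triple, as otherwise some edge at $a_0$ lies on at least four $4$-cycles. So $i(a_0)=\lambda(a_0)=0$. The values of $\delta$ on the edges at $a_0$ sum to at least $6$, whence $h(a_0)\le225$ and $s(a_0)\ge-15$. By~\eqref{eq:score}, it suffices to show that $35D+\sum_a s(a)\ge35$.

If three doubles have the same set $S$, then there are no other doubles, and $35D+\sum_a s(a)\ge105-60$. Otherwise $s(a)\ge0$ for all $a\ne a_0$, and by (i) every double with $|Y|=1$ has $s\ge35/2$. If two doubles have the same set $S$, we obtain at least $35+35/2-15$. If the sets $S$ of the doubles are all different, then $h(a_0)\le210$, so $s(a_0)\ge0$. At least two doubles then have $|Y|=1$, and we obtain at least $35$.
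\end{proof}

\begin{lemma}\label{adjacent}
If a clique $K$ of $X$ contains two light edges with a common end, then $w(K)\le784$.
\end{lemma}

\begin{proof}
Let these edges be $uv_1$ and $uv_2$. Let $p$ be the third neighbor of $u$, and let $R_i=N(v_i)\setminus\{u\}$. Each edge of $K$ at $u$ has weight at most $70$. By~\eqref{eq:delta}, for $i=1,2$,
\begin{equation}\label{eq:one}
c(uv_i)+\bigl(\text{number of small vertices in }R_i\cup\{p\}\bigr)\le1.
\end{equation}
In particular, $p$ has no neighbor in $R_1\cup R_2$.

Let $Y=\{y\ne u:py\in K\}$, and let $F$ be the set of edges of $K$ that meet neither $u$ nor $p$. Each edge of $F$ sees $uv_1$ and $uv_2$. So it either joins some $v_i$ to $R_i$, or meets both $R_1$ and $R_2$.

\textbf{Case 1:} $R_1\cap R_2=\emptyset$. Call an edge of $F$ between $R_1$ and $R_2$ a \emph{cross edge}. Each cross edge has a small end, so every edge of $F$ has weight at most $84$. By~\eqref{eq:one}, there are at most three cross edges, and hence $|F|\le7$.

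Suppose $Y=\emptyset$. If $|F|\le6$, then $w(K)\le210+504$. If $|F|=7$, then $R_1$ contains a small vertex, so the two edges of $F$ at $v_1$ have weight at most $70$. Then $w(K)\le210+140+420=770$.

Suppose $Y\ne\emptyset$. If $p$ is small, then $|Y|\le2$ and there are no cross edges, so $w(K)\le210+210+336=756$. Let $p$ be big, and take $y\in Y$. Every edge of $F$ sees $py$, and so meets $N(y)\cap(R_1\cup R_2)$. This set has at most two vertices. Each of them lies on at most one cross edge: for a big vertex this follows from~\eqref{eq:one}, and for a small vertex from its degree. Thus $|F|\le4$.

If $|F|\le3$, then $w(K)\le210+315+252=777$. If $|F|=4$, then $F$ contains edges from $\{v_1,v_2\}$ to two vertices $r,r'$, and every vertex of $Y$ is adjacent to $p$, $r$, and $r'$. Now~\eqref{eq:delta} gives $|Y|\le2$, and $w(K)\le756$.

\textbf{Case 2:} There is a vertex $r\in R_1\cap R_2$. Write $R_i=\{r,r_i\}$. By~\eqref{eq:one}, the vertices $p,r,r_1,r_2$ are distinct and big. The edges of $K$ at $u$ have total weight at most $60+60+70=190$. The edges $v_1r_1$ and $v_2r_2$ do not see each other, so together they contribute at most $84$. Every other edge of $K$ meets $p$ or $r$. Call such an edge \emph{outer} if it avoids $u,v_1,v_2$. There are at most three outer edges at $p$ and at most two at $r$.

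If $v_ir\in K$ for some $i$, then $Y\subseteq N(r)$. So all outer edges join $\{p,r\}$ to the two vertices of $N(r)\setminus\{v_1,v_2\}$, and their weight is at most $\max\{3\cdot105,\,4\cdot84\}=336$. The edges $v_1r$ and $v_2r$ contribute at most $140$. Hence $w(K)\le190+84+140+336=750$.

Now let $v_1r,v_2r\notin K$. If $v_ir_i\in K$ for some $i$, then $Y\subseteq N(r_i)$. Each outer edge at $p$ then lies on at least $|Y|-1$ four-cycles, so these edges have total weight at most $210$, and $w(K)\le190+84+210+210$. Otherwise $w(K)\le190+525$.
\end{proof}

\begin{lemma}\label{disjoint}
If a clique $K$ of $X$ contains at least two light edges, no two of which have a common end, then $w(K)\le784$.
\end{lemma}

\begin{proof}
There is a path $x_1x_2x_3x_4$ of small vertices with $x_1x_2,x_3x_4\in K$ and $x_2x_3\notin K$. No $4$-cycle contains both $x_1x_2$ and $x_2x_3$. Otherwise~\eqref{eq:delta} shows first that $x_2x_3\notin E^*$, and then that $\delta(x_1x_2)\ge1+2+1$. Likewise, no $4$-cycle contains both $x_2x_3$ and $x_3x_4$. In particular, the path is induced.

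Let $r$ and $r'$ be the third neighbors of $x_2$ and $x_3$, respectively. Put
\[
Q=N(x_1)\setminus\{x_2\},\quad Q'=N(x_4)\setminus\{x_3\},\quad T=Q\cup\{r\},\quad T'=Q'\cup\{r'\},\quad Z=Q\cap Q'.
\]
By the above, $T\cap T'=Z$. Applying~\eqref{eq:delta} to $x_1x_2$ and $x_3x_4$, we see that each of $T$ and $T'$ is independent and contains at most one small vertex.

The four edges $x_1x_2$, $x_3x_4$, $x_2r$, $x_3r'$ contribute at most $70$ each to $w(K)$. Every other edge of $K$ meets both $T$ and $T'$, so it is of one of three kinds:
\begin{itemize}
\item a \emph{spoke} $x_1z$ or $x_4z$ with $z\in Z$;
\item a \emph{cross edge} between $T\setminus Z$ and $T'\setminus Z$;
\item an \emph{outer edge} $zy$, where $z\in Z$ and $y$ lies neither on the path nor in $T\cup T'$.
\end{itemize}
Spokes and cross edges have weight at most $84$, and each $z\in Z$ lies on at most two outer edges. A cross edge sees $x_1z$ only if it meets $Q\setminus Z$, and it sees $x_4z$ only if it meets $Q'\setminus Z$.

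\textbf{Case 1:} $|Z|\le1$. Every cross edge contains one of the at most two small vertices of $T\cup T'$. So if $Z=\emptyset$, there are at most four cross edges, and $w(K)\le280+336$. If $|Z|=1$, there are at most three, two, or one cross edges according as $K$ has zero, one, or two spokes. Hence $w(K)\le280+252+210=742$.

\textbf{Case 2:} $Z=\{z,z'\}$. The only possible cross edge is $rr'$. If $rr'\in K$, then $K$ has no spokes, and $w(K)\le280+84+420=784$. So assume there is no cross edge. Each spoke lies on the $4$-cycle $x_1zx_4z'$ and has weight at most $70$.

Let $Y$ and $Y'$ be the sets of other ends of the outer edges at $z$ and $z'$. If $x_2r\in K$, then $Y\cup Y'\subseteq N(r)$. If $x_3r'\in K$, then $Y\cup Y'\subseteq N(r')$. Therefore
\begin{equation}\label{eq:save}
\text{if two vertices of $Y\cup Y'$ are adjacent, then $x_2r,x_3r'\notin K$.}
\end{equation}

\textbf{Case 2.1:} $x_1$ and $x_4$ are the only common neighbors of $z$ and $z'$. If $Y$ or $Y'$ is empty, then $w(K)\le280+280+210=770$. Otherwise $Y$ is completely joined to $Y'$. If there are four outer edges, each of them lies on a $4$-cycle, so the outer edges have weight at most $336$ in any event. By~\eqref{eq:save}, $w(K)\le140+280+336=756$.

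\textbf{Case 2.2:} $z$ and $z'$ have a third common neighbor $y_0$. They have no fourth, since otherwise the four edges between $\{x_1,x_4\}$ and $Z$ lie outside $E^*$ and $n(x_1x_2)\ge4$. The spokes contribute at most $240$, and $zy_0$ and $z'y_0$ contribute at most $140$. Each of $z,z'$ lies on at most one further outer edge. If there is at most one such edge in total, then $w(K)\le280+240+140+105=765$. If there are two, their ends outside $Z$ are adjacent, and~\eqref{eq:save} gives $w(K)\le140+240+140+210=730$.
\end{proof}

A clique with at most one light edge has weight at most $700+84$ by Lemma~\ref{heavy}. All other cliques are covered by Lemmas~\ref{adjacent} and~\ref{disjoint}. Since $4+\delta(e)=21-d_X(e)$ and $784/420<15/8$, we have proved the following, which is all that the next section needs.

\begin{lemma}\label{summary}
The graph $X$ has maximum degree at most $17$, and every clique $K$ of $X$ satisfies
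\[
\sum_{e\in K}\frac1{21-d_X(e)}\le\frac{15}8.
\]
\end{lemma}

\section{Final Proof Using Odd Cycles}\label{sec:final}

The next lemma applies to arbitrary graphs.

\begin{lemma}\label{partition}
Let $t$ be a positive integer and let $H$ be a graph with maximum degree at most $3t-4$. Put $\mu(v)=1/(3t-d_H(v))$ for $v\in V(H)$. If $\mu(K)=\sum_{v\in K}\mu(v)\le15/8$ for every clique $K$ of $H$, then $\chi(H)\le2t$.
\end{lemma}

\begin{proof}
Write $\alpha$ for the independence number. Call a partition of $V(H)$ into $t$ possibly empty parts $V_1,\dots,V_t$ \emph{optimal} if
\begin{enumerate}
\item[(a)] $\sum_i\alpha(H[V_i])$ is as large as possible;
\item[(b)] subject to (a), $\sum_i|E(H[V_i])|$ is as small as possible;
\item[(c)] subject to (a) and (b), the number of nonbipartite components is as small as possible.
\end{enumerate}
Here a \emph{component} of a partition means a component of some $H[V_i]$. If an optimal partition has only bipartite components, then $\chi(H)\le2t$. So we suppose otherwise and derive a contradiction.

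\begin{claim}\label{cycles}
In a partition satisfying (a) and (b), every nonbipartite component is an odd cycle.
\end{claim}

\begin{proof}
Suppose $v\in V_i$ is avoided by some maximum independent set of $H[V_i]$. Moving $v$ to another part does not decrease the sum in (a). Since $d_H(v)<3t$, some part contains at most two neighbors of $v$. So by (b), $v$ has at most two neighbors in $V_i$.

Let $C=c_1c_2\dots$ be an odd cycle in $H[V_i]$, and let $I$ be a maximum independent set of $H[V_i]$. Then $I$ avoids two consecutive vertices of $C$, say $c_1$ and $c_2$. The only neighbors of $c_2$ in $V_i$ are therefore $c_1$ and $c_3$, and so $c_3\in I$. Now $I-c_3+c_2$ is a maximum independent set that avoids $c_3$ and $c_4$. Continuing around $C$, we find that every vertex of $C$ has degree two in $H[V_i]$.
\end{proof}

A \emph{state for $v$} is a partition of $V(H)\setminus\{v\}$ obtained from an optimal partition by deleting $v$ from an odd cycle component. This deletion does not change the sum in (a).

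\begin{claim}\label{targets}
In a state for $v$, every part contains at least two neighbors of $v$. If a part contains exactly two, then adding $v$ to this part gives an optimal partition in which the component of $v$ is an odd cycle.
\end{claim}

\begin{proof}
Adding $v$ to any part gives a partition satisfying (a), so the first assertion follows from (b). If the part contains exactly two neighbors of $v$, the new partition also satisfies (b). The state has one nonbipartite component fewer than an optimal partition. By (c), the new component of $v$ is nonbipartite, and by Claim~\ref{cycles} it is an odd cycle. The new partition therefore satisfies (c) as well.
\end{proof}

In the situation of Claim~\ref{targets}, the two neighbors of $v$ are the ends of a component of the state that is a path of even order. We call this path a \emph{target} of the state. Every part without a target contains at least three neighbors of $v$. Hence a state for $v$ has at least $3t-d_H(v)=1/\mu(v)$ targets.

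\medskip
\noindent\textbf{Setup.} Fix a vertex $r$ and a state $\sigma_r$ for $r$. We build a family $\mathcal P$ of components of $\sigma_r$, initially empty. Let $R$ consist of $r$ and all vertices of members of $\mathcal P$. Each $v\in R$ will have a state $\sigma_v$. A target of $\sigma_v$ is \emph{new} if it is a component of $\sigma_r$ that is not yet in $\mathcal P$.

To \emph{process} $v\in R$, we do the following for each new target $P$ of $\sigma_v$. We add $P$ to $\mathcal P$, and we call $x_P=v$ the \emph{parent} of $P$ and of its vertices. We write $C_P$ for the odd cycle induced by $V(P)\cup\{x_P\}$. For each $u\in V(P)$, we obtain $\sigma_u$ from $\sigma_v$ by adding $v$ to the part containing $P$ and then deleting $u$. By Claim~\ref{targets}, $\sigma_u$ is a state for $u$.

We first process $r$. We then take the paths of $\mathcal P$ one at a time, until none is left. The vertices of the current path are processed one after another, and at each step we choose a remaining vertex with the most new targets. There is one exception: if the path has at least four vertices and its last remaining vertex has exactly one new target, we \emph{skip} that vertex.

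For $v\in R$ and $P\in\mathcal P$, let $g_P(v)$ be the vertex of $P$ that is $v$ or an ancestor of $v$, if there is one. Otherwise let $g_P(v)=x_P$. By induction, the components of $\sigma_v$ are obtained from those of $\sigma_r$ by replacing each $P\in\mathcal P$ with the path $C_P-g_P(v)$, in the same part. For $g\in V(C_P)$, let
\[
B(P,g)=\{v\in R:\ g_P(v)=g\text{ and }C_P-g\text{ is a target of }\sigma_v\}.
\]

\begin{claim}\label{cliques}
If $g$ and $g'$ are equal or adjacent on $C_P$, then $B(P,g)\cup B(P,g')$ is a clique.
\end{claim}

\begin{proof}
It suffices to show that any two distinct vertices $v\in B(P,g)$ and $v'\in B(P,g')$ are adjacent. Suppose they are not. For each component $Q$ of $\sigma_r$, put $Q^*=C_Q-\{g_Q(v),g_Q(v')\}$ if $Q\in\mathcal P$, and put $Q^*=Q$ otherwise. Deleting one or two vertices from a cycle of length $2m+1$ leaves a graph with independence number $m$. Hence $\alpha(Q^*)=\alpha(Q)$ for every $Q$.

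In each of $\sigma_v$ and $\sigma_{v'}$, the graphs $Q^*$ lie in distinct components, and $Q^*$ lies in the part with the same index as $Q$. Choose a maximum independent set in every $Q^*$. Together these form $t$ disjoint independent sets that avoid $v$ and $v'$, and their total size is the maximum in (a).

Let $j$ be the index of the part containing $P$. The only neighbors of $v$ in part $j$ of $\sigma_v$ are the two neighbors of $g$ on $C_P$. The same holds for $v'$, $\sigma_{v'}$, and $g'$. Let $|P|=2m$, and delete from $C_P$ the vertices $g,g'$ and their neighbors. What remains has an independent set $J$ of size $m-1$. Replace the set chosen in $P^*$ by $J\cup\{v,v'\}$. We still have $t$ disjoint independent sets, and their total size has grown by one. Extending them to a partition contradicts (a).
\end{proof}

\noindent\textbf{Final count.} For $P\in\mathcal P$, let $b(P)=\sum_{g\in V(C_P)}\mu(B(P,g))$. Let $\varepsilon(P)=b(P)-|P|$ if no vertex of $P$ was skipped, and let $\varepsilon(P)=b(P)-|P|+1/4$ otherwise.

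A processed vertex $v$ lies in at least $1/\mu(v)$ of the sets $B(P,g)$, so it contributes at least $1$ to $\sum_Pb(P)$. A skipped vertex $v$ contributes at least $1-\mu(v)\ge3/4$. Since $|R|=1+\sum_P|P|$, we obtain
\begin{equation}\label{eq:total}
\sum_{P\in\mathcal P}\varepsilon(P)\ge1.
\end{equation}
Let $k(P)$ be the number of paths of $\mathcal P$ whose parent lies on $P$. We show that $\varepsilon(P)\le(k(P)-1)/8$ for every $P$. As $\sum_Pk(P)\le|\mathcal P|$, this contradicts~\eqref{eq:total}.

Let $|P|=2m$. If $u\in V(P)$ is not a parent, then $B(P,u)=\{u\}$, and so $\mu(B(P,u))\le1/4$.

\textbf{Case 1:} $m=1$. Then $C_P$ is a triangle. By Claim~\ref{cliques}, the union of the three disjoint sets $B(P,g)$ is a clique. So $\varepsilon(P)\le15/8-2=-1/8$.

\textbf{Case 2:} $m\ge2$ and $k(P)=0$. No vertex of $P$ was skipped, and $\varepsilon(P)\le15/8+2m/4-2m\le-9/8$.

\textbf{Case 3:} $m\ge2$, $k(P)\ge1$, and some $u\in V(P)$ is not a parent. Apply Claim~\ref{cliques} to the edges of the perfect matching of $C_P-u$. This gives $b(P)\le15m/8+1/4\le2m$. If no vertex of $P$ was skipped, then $\varepsilon(P)\le0$. If one was skipped, then $\varepsilon(P)\le1/4$. In that event every other vertex of $P$ is a parent, by the order of processing, so $k(P)\ge3$.

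\textbf{Case 4:} $m\ge2$ and every vertex of $P$ is a parent. The last vertex of $P$ had at least two new targets, and hence so did every earlier one. Thus $k(P)\ge8$. Summing Claim~\ref{cliques} over the edges of $C_P$ gives $2b(P)\le15(2m+1)/8$. Therefore $\varepsilon(P)\le(15-2m)/16\le11/16<7/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose there is a counterexample, and define $X$ as in Section~\ref{sec:lemmas}. By Lemma~\ref{summary}, $X$ satisfies the hypotheses of Lemma~\ref{partition} with $t=7$. Hence $\chi(X)\le14$, contrary to the choice of $E^*$.
\end{proof}

\section{Further Research}\label{sec:further}

By Theorem~\ref{main}, the largest strong chromatic index of a graph with Ore-degree seven is $13$ or $14$. Our argument does not decide between the two. With six pairs of colors and one single color, a state would be guaranteed only two targets, while cliques of size six already occur in trees.

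For Ore-degree nine, the conjectured value $24$ is even and every edge sees at most $31$ others. By Lemma~\ref{partition} with $t=12$, a positive answer to the following question would settle that case.

\begin{question}
Let $\theta(G)\le9$, and let $E'\subseteq E(G)$ be such that every $e\in E'$ sees $d'(e)\ge24$ edges of $E'$. Is $\sum_{e\in K}1/(36-d'(e))\le15/8$ for every set $K\subseteq E'$ of edges that pairwise see each other?
\end{question}

Our proof also relies on all edges having the same set of available colors.

\begin{question}
Does every graph with Ore-degree at most seven have a strong edge-coloring from arbitrary lists of size $14$?
\end{question}

\end{document}
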